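# First Law of Mechanics for Compact Binaries: All Multipolar Orders and Generic Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the Hamiltonian form of Einstein's equations, we derive a first law of mechanics for bound systems of bodies with arbitrary internal structure. The motion need only be quasi-periodic, so the orbits may be eccentric and the spins may precess. The law holds at every multipolar order, with no matter Lagrangian, no spin supplementary condition and no expansion in the spins. For circular orbits, we construct canonical mass and current moments such that the variation of each $2^\ell$-pole is multiplied by the $\ell$th covariant derivative of the helical Killing field. This proves a pattern conjectured by Ramond and Le Tiec, and contains the quadrupolar law as a special case. We also obtain the associated first integral, and show that the scalar dipolar law is exact in the spins.

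## I. INTRODUCTION

### A. Motivation

The first law of binary mechanics relates changes in the mass $M$ and angular momentum $J$ of a binary to changes in its constituents. For circular orbits of frequency $\Omega$, it was established for black holes and perfect fluids [1], for point masses [2], and for particles with aligned spins [3].

Ramond and Le Tiec [4] gave a geometrical derivation for dipolar particles in a spacetime with a helical Killing field $k^a$. In scalar form, their result reads

$$
\delta M-\Omega\,\delta J=\sum_{\rm i}\big(|k|\,\delta m_{\rm i}-|\nabla k|\,\delta S_{\rm i}\big)+O(S^2).\tag{1.1}
$$

They left the quadrupolar order open. They also suggested that, at each order $\ell$, the variation of a $2^\ell$-pole moment should be multiplied by $\ell$ derivatives of $k^a$. Their programme is set out in Ref. [5] and in the thesis [6], with which we have not made a detailed comparison.

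Other work has gone beyond Eq. (1.1) by starting from an action or a Hamiltonian:

1. For nonspinning bodies, the law extends to eccentric orbits [7], to tail interactions [8], and to generic self-forced orbits in Kerr spacetime [9].
2. For aligned spins and eccentric orbits, Antonelli *et al.* [10] obtained a law that holds to all orders in spin if the nonminimal couplings are held fixed. See Ref. [11] for a recent discussion and application.
3. The first-order effect of adiabatic tides on the dynamics is given by redshifted curvature invariants [12].
4. Action variables for misaligned spins are known for spinning probes and at low post-Newtonian orders [13].

The particle laws above all assume a particular model of the bodies. To our knowledge, no law has been given in which the multipoles are arbitrary and may vary freely. The conjecture of Ref. [4] also appears to have remained open.

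### B. Summary

Consider a family of quasi-periodic solutions of Einstein's equations, with frequencies $\Omega^\alpha$. Attach to each body a worldline and an orthonormal frame, with redshift $z$, acceleration $\mathbf a$ and angular velocity $\boldsymbol\omega$. Our first main result is

$$
\delta M-\Omega^\alpha\delta J_\alpha=\sum_{\rm i}\Big\langle z\Big(\delta m_\star+\mathbf a\cdot\delta\mathbf D-\boldsymbol\omega\cdot\delta\mathbf S+\sum_{\ell\ge2}\mathcal R_\ell\cdot\delta\mathcal J_\ell\Big)\Big\rangle_{\rm i}.\tag{1.2}
$$

Here the $J_\alpha$ are explicit action variables, and the brackets denote an average over the orbital phases. The vectors $\mathbf D$ and $\mathbf S$ are the mass dipole and the spin. The higher moments $\mathcal J_\ell$ couple to the derivatives $\mathcal R_\ell\sim\nabla^{\ell-2}R$ of the curvature, and $m_\star$ is the rest mass minus the energy of these couplings. A version without multipole expansion, Eq. (4.1), holds exactly for smooth self-gravitating bodies.

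Our second main result concerns circular orbits. Let $u^a$ be the 4-velocity, and define the symmetric trace-free (STF) frame components

$$
\mathcal G_L\equiv-u^b\nabla_{\langle I_1}\cdots\nabla_{I_\ell\rangle}k_b,\qquad
\mathcal H_L\equiv\tfrac12\,\epsilon_{JK\langle I_1}\nabla_{I_2}\cdots\nabla_{I_\ell\rangle}\nabla_Jk_K .\tag{1.3}
$$

A particle of any finite multipolar order has canonically defined STF moments $\mathcal M_L$ and $\mathcal S_L$ for which

$$
\delta M-\Omega\,\delta J=\sum_{\rm i}\sum_{\ell\ge0}\Big(\frac1{\ell!}\,\mathcal G_L\,\delta\mathcal M_L-c_\ell\,\mathcal H_L\,\delta\mathcal S_L\Big)_{\rm i},\qquad c_\ell\equiv\frac{2\ell}{(\ell+1)!}.\tag{1.4}
$$

This proves the conjectured pattern. Beyond quadrupolar order, these moments differ from Dixon's. The stronger suggestion of Ref. [4], that norms alone might suffice, fails already at $\ell=2$.

All statements about point particles assume, as in Ref. [4], a regularization of the self-fields. The statements about smooth bodies need none.

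Section II derives a variational identity that requires no Killing field. Section III evaluates its matter terms, and Sec. IV gives Eq. (1.2) and its first integral. Equation (1.4) is proved in Sec. V. Section VI compares the results with earlier laws and tests them on two examples. Conventions and technical points are collected in the appendices.

## II. VARIATIONAL IDENTITY

After stating the assumptions in Sec. II A, we derive an identity on a single hypersurface in Sec. II B and average it in Sec. II C.

### A. Preliminaries

Consider a smooth one-parameter family of solutions of $G_{ab}=8\pi T_{ab}$ on $\mathbb R\times\Sigma$, with coordinates $(t,X^i)$ and spacelike slices. The matter occupies finitely many disjoint worldtubes, labelled by ${\rm i}$. We write $\mathcal T^{\mu\nu}\equiv\sqrt{-g}\,T^{\mu\nu}$ and make three assumptions.

**(a) Boundary.** One of the following holds, and $\Sigma$ has no other boundary.

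- The slices are asymptotically flat in the sense of Ref. [14], with unit lapse and zero shift at infinity. Then $M$ is the ADM mass.
- The slices end on a sphere with a fixed round metric, unit lapse and zero shift. Then $M$ is the Brown–York energy [15].

**(b) Quasi-periodicity.** All fields are smooth functions of $X^i$ and of angles $\theta^\alpha\in\mathbb T^d$. Every line $\theta=\theta_0+\Omega t$ gives a solution. The frequencies may vary along the family. The symbol $\delta$ denotes the derivative along the family at fixed $\theta$, and $\langle\cdot\rangle$ is the average over $\mathbb T^d$. Since $M$ is conserved, it is independent of $\theta$ when the frequencies are rationally independent. Otherwise $M$ stands for $\langle M\rangle$.

**(c) Body frames.** Each body carries a quasi-periodic timelike worldline $y(t)$ and orthonormal frame $e_A=(u,e_I)$. The body lies within the domain of the Fermi chart

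$$
(t,x^I)\longmapsto\exp_{y(t)}\big(x^Ie_I(t)\big),\tag{2.1}
$$

and near the body the slices of this chart coincide with the global slices. The worldline and the frame are otherwise arbitrary.

For a point particle, the slicing condition in (c) can always be met. One interpolates between the two time functions with a cutoff $\varphi$ for which $|x||\nabla\varphi|$ is small, so that the gradient of the new time function remains timelike.

A radiating binary can be periodic only in the presence of standing waves. The first option in (a) is therefore understood, as in Ref. [4], within a conservative approximation. The second option allows standing waves. We make no claim about the existence of particular solutions.

Two kinds of source are allowed. For a *smooth body*, $g_{ab}$ is the full metric. For a *particle of order* $\ell_{\max}$, the density $\mathcal T^{\mu\nu}$ in the chart (2.1) is a combination of spatial derivatives of $\delta^3(x)$ up to order $\ell_{\max}$, with smooth coefficients. Every gravitational skeleton of finite order has this form. For particles, we assume that the regularization preserves Eq. (2.3) below and integration by parts, and that the regularized metric is smooth and Ricci-flat near each worldline.

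### B. Identity on one hypersurface

Let $h_{ij}$ be the induced metric, $\pi^{ij}$ its conjugate momentum, $N$ the lapse and $\beta^i$ the shift. Under assumption (a), the gravitational Hamiltonian

$$
H=M+\int_\Sigma\big(N\mathcal C+\beta^i\mathcal C_i\big)
$$

varies without boundary terms [14, 15]. Here $\mathcal C$ and $\mathcal C_i=-2D_j\pi^j{}_i$ are the vacuum constraint functions.

Einstein's equations state that the variation of $\int dt\,(\int\pi^{ij}\partial_th_{ij}-H)$ equals $-\frac12\int\mathcal T^{\mu\nu}\delta g_{\mu\nu}$. On a solution, therefore,

$$
\delta H=\int_\Sigma\Big(\partial_th_{ij}\,\delta\pi^{ij}-\partial_t\pi^{ij}\,\delta h_{ij}+\tfrac12\mathcal T^{\mu\nu}\delta g_{\mu\nu}\Big).\tag{2.2}
$$

The coefficients of $\delta N$ and $\delta\beta^i$ give the constraints, in particular $\mathcal C_i=\mathcal T^0{}_i$.

The operator $N\partial_N+\beta^i\partial_{\beta^i}$ leaves $H-M$ unchanged, and maps $(g_{00},g_{0i},g_{ij})$ to $(2g_{00},g_{0i},0)$. Hence $H=M+\int\mathcal T^0{}_0$ on every solution. Substituting this into Eq. (2.2) gives

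$$
\delta M=\int_\Sigma\big(\partial_th_{ij}\,\delta\pi^{ij}-\partial_t\pi^{ij}\,\delta h_{ij}\big)-\delta\!\int_\Sigma\mathcal T^0{}_0+\frac12\int_\Sigma\mathcal T^{\mu\nu}\delta g_{\mu\nu}.\tag{2.3}
$$

This is the canonical form of the identity of Iyer and Wald [16]. In Ref. [4], the first integral on the right is eliminated by means of a Killing field. We average it instead, as was done for reduced Hamiltonians in Ref. [7]. A related variational principle for periodic spacetimes is due to Detweiler [17].

### C. Averaging and action variables

Using $\partial_t=\Omega^\alpha\partial_\alpha$ and integrating by parts on the torus, we find

$$
\Big\langle\int\big(\partial_th_{ij}\,\delta\pi^{ij}-\partial_t\pi^{ij}\,\delta h_{ij}\big)\Big\rangle=\Omega^\alpha\,\delta\Big\langle\int\pi^{ij}\partial_\alpha h_{ij}\Big\rangle.\tag{2.4}
$$

Next we transfer the matter terms of each body to its own chart, where components carry a bar. By assumption (c), the change of chart has the form $X^i=\Psi^i(\theta,x)$. Introduce the spatial vector fields $\eta^i_\alpha\equiv\partial_\alpha\Psi^i$ and $\zeta^i\equiv\delta\Psi^i$, and set

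$$
P_\alpha\equiv\Big\langle\int\mathcal T^0{}_i\,\eta^i_\alpha\Big\rangle .
$$

Since $\partial_t|_x=\partial_t|_X+\Omega^\alpha\eta_\alpha$, we have

$$
\Big\langle\int\mathcal T^0{}_0\Big\rangle=\Big\langle\int\bar{\mathcal T}^0{}_0\Big\rangle-\Omega^\alpha P_\alpha .\tag{2.5}
$$

The Jacobian of the change of chart contains $\Omega^\alpha\partial_\alpha\Psi^i$, whose variation is $\partial_t\delta\Psi^i+\delta\Omega^\alpha\eta^i_\alpha$. Thus $\delta\bar g_{\mu\nu}$, taken at fixed $(\theta,x)$, is the pullback of

$$
\delta g_{\mu\nu}+\mathcal L_\zeta g_{\mu\nu}+\delta\Omega^\alpha\big(\eta_{\alpha\mu}\nabla_\nu t+\eta_{\alpha\nu}\nabla_\mu t\big).
$$

Conservation of $T^{ab}$ gives $\frac12\int\mathcal T^{\mu\nu}\mathcal L_\zeta g_{\mu\nu}=\partial_t\int\mathcal T^0{}_i\zeta^i$, which averages to zero. Therefore

$$
\frac12\Big\langle\int\mathcal T^{\mu\nu}\delta g_{\mu\nu}\Big\rangle=\frac12\Big\langle\int\bar{\mathcal T}^{\mu\nu}\delta\bar g_{\mu\nu}\Big\rangle-P_\alpha\,\delta\Omega^\alpha.\tag{2.6}
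$$

When Eqs. (2.4)–(2.6) are inserted into the average of Eq. (2.3), the terms in $\delta\Omega^\alpha$ cancel. The result is

$$
\delta M-\Omega^\alpha\delta J_\alpha=\sum_{\rm i}\langle\mathcal W_{\rm i}\rangle,\qquad
\mathcal W\equiv-\delta\!\int\bar{\mathcal T}^0{}_0+\frac12\int\bar{\mathcal T}^{\mu\nu}\delta\bar g_{\mu\nu},\tag{2.7}
$$

with the action variables

$$
J_\alpha\equiv\Big\langle\int_\Sigma\pi^{ij}\partial_\alpha h_{ij}\Big\rangle+\sum_{\rm i}P_{{\rm i}\alpha}.\tag{2.8}
$$

These contain the action of the field and that of the motion of the body frames. Their gauge invariance is examined in App. B.

Suppose that a shift of $\theta^1$ rotates the whole configuration rigidly, with generator $\phi^i$. Then $\partial_1h_{ij}=-\mathcal L_\phi h_{ij}$ and $\eta_1=\phi$. An integration by parts, with $\mathcal C_i=\mathcal T^0{}_i$, gives

$$
J_1=-2\oint\pi^{ij}\phi_j\,dS_i=J,\tag{2.9}
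$$

the total angular momentum.

## III. MULTIPOLAR BODIES

We now evaluate $\mathcal W$ for one body. The moments that appear are built from Jacobi fields, following Dixon [18]; see also Harte [19]. Scheopner and Lichtner [20] recently expressed Dixon's skeleton, at all orders, through variations of curvature tensors. Equations (3.6) and (3.8) below are the counterpart of their formula in a Fermi frame.

### A. Metric in the body frame

Let $\tau$ be the proper time along the worldline. Define $z$, $\mathbf a$ and $\boldsymbol\omega$ by

$$
z=\frac{d\tau}{dt},\qquad\frac{De_I}{d\tau}=a_Iu+\epsilon_{IJK}\,\omega_K\,e_J .\tag{3.1}
$$

Transport the frame parallelly along each geodesic $s\mapsto\exp(s\,x^Ie_I)$, and set $K^A{}_B(s)\equiv R^A{}_{IBJ}\,x^Ix^J$ along it. Let the matrices $Y$ and $Z$ be the values at $s=1$ of the solutions of $F''=-KF$ with initial data $(F,F')=(0,1)$ and $(1,0)$, respectively.

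The coordinate vectors of the chart (2.1) are Jacobi fields. The initial data are $(0,e_I)$ for $\partial_I$ and $(zu,zb)$ for $\partial_t$, where $b^A\equiv(\mathbf a\cdot\mathbf x,\ \boldsymbol\omega\times\mathbf x)$. Consequently,

$$
\bar g_{\mu\nu}=\eta_{AB}f^A_\mu f^B_\nu,\qquad f^A_0=z\big(Z^A{}_0+Y^A{}_Bb^B\big),\qquad f^A_I=Y^A{}_I .\tag{3.2}
$$

The matrices $Y$ and $Z$ depend only on the curvature, and not on $z$, $\mathbf a$ or $\boldsymbol\omega$.

### B. Mass, mass dipole and spin

With $\mathfrak t^\mu{}_A\equiv\bar{\mathcal T}^{\mu\nu}\eta_{AB}f^B_\nu$, define

$$
m\equiv-\!\int\mathfrak t^0{}_AZ^A{}_0,\qquad
D^I\equiv-\!\int x^I\,\mathfrak t^0{}_AY^A{}_0,\qquad
S_I\equiv\epsilon_{IJK}\!\int x^J\,\mathfrak t^0{}_AY^A{}_K .\tag{3.3}
$$

Since $Z$ and $Y$ are the two Jacobi propagators, these are the rest mass $-p^au_a$ and the frame components of the spin tensor in Dixon's sense. Appendix D checks directly that they agree with the variables of Ref. [4].

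Equation (3.2) implies

$$
\bar{\mathcal T}^0{}_0=\mathfrak t^0{}_Af^A_0,\qquad\tfrac12\bar{\mathcal T}^{\mu\nu}\delta\bar g_{\mu\nu}=\mathfrak t^\mu{}_A\,\delta f^A_\mu .\tag{3.4}
$$

Integrating the first relation gives

$$
-\int\bar{\mathcal T}^0{}_0=z\,(m+\mathbf a\cdot\mathbf D-\boldsymbol\omega\cdot\mathbf S).\tag{3.5}
$$

In the second, we separate the variations of $z$, $z\mathbf a$ and $z\boldsymbol\omega$ from those of $Y$ and $Z$. This gives

$$
\frac12\int\bar{\mathcal T}^{\mu\nu}\delta\bar g_{\mu\nu}=-m\,\delta z-\mathbf D\cdot\delta(z\mathbf a)+\mathbf S\cdot\delta(z\boldsymbol\omega)+z\,\mathcal N,\tag{3.6}
$$

where

$$
\mathcal N\equiv\int\Big[\mathfrak t^0{}_A\big(\delta Z^A{}_0+\delta Y^A{}_B\,b^B\big)+z^{-1}\,\mathfrak t^I{}_A\,\delta Y^A{}_I\Big].\tag{3.7}
$$

Equation (3.6) holds for any variation of the metric, the worldline or the frame.

### C. Higher multipoles

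The Taylor series of $K$ is

$$
K_{AB}(s)=\sum_{\ell\ge2}\frac{s^{\ell-2}}{(\ell-2)!}\,\mathcal R_{AB|L}\,x^L,\qquad
\mathcal R_{AB|L}\equiv\nabla_{(I_1}\cdots\nabla_{I_{\ell-2}}R_{|A|I_{\ell-1}|B|I_\ell)}\big|_y .
$$

We abbreviate these frame components as $\mathcal R_\ell$. Iterating the Jacobi equation shows that the terms of degree $n$ in $Y$ and $Z$ are universal polynomials in the $\mathcal R_\ell$ with $\ell\le n$. The first terms are

$$
Y=1-\tfrac16K(0)+O(x^3),\qquad Z=1-\tfrac12K(0)+O(x^3).
$$

For a particle, only the degrees $n\le\ell_{\max}$ contribute to Eq. (3.7). Hence

$$
\mathcal N=-\sum_{\ell=2}^{\ell_{\max}}\mathcal J_\ell\cdot\delta\mathcal R_\ell ,\tag{3.8}
$$

which defines the moments $\mathcal J_\ell$ as explicit integrals. In particular, $\mathcal N=0$ for a dipolar particle. For a quadrupolar particle,

$$
\mathcal J^{AB|IJ}=\int x^Ix^J\Big[\tfrac12\,\mathfrak t^{0(A}\delta^{B)}_0+\tfrac1{6z}\,\mathfrak t^{K(A}\delta^{B)}_K\Big].
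$$

In Dixon's normalization of the quadrupole, this coupling is written $\mathcal J_2\cdot\delta\mathcal R_2=\frac16J^{ABCD}\delta R_{ABCD}$.

## IV. FIRST LAW AT ALL MULTIPOLAR ORDERS

### A. General form

Add the variation of Eq. (3.5) to Eq. (3.6). The terms in $\delta z$, $\delta(z\mathbf a)$ and $\delta(z\boldsymbol\omega)$ cancel, leaving $\mathcal W=z(\delta m+\mathbf a\cdot\delta\mathbf D-\boldsymbol\omega\cdot\delta\mathbf S+\mathcal N)$. The identity (2.7) then becomes

$$
\boxed{\;\delta M-\Omega^\alpha\delta J_\alpha=\sum_{\rm i}\big\langle z\,(\delta m+\mathbf a\cdot\delta\mathbf D-\boldsymbol\omega\cdot\delta\mathbf S+\mathcal N)\big\rangle_{\rm i}\;}\tag{4.1}
$$

for every family satisfying (a)–(c). The only property of the matter that we used is $\nabla_aT^{ab}=0$. For smooth bodies, no approximation has been made.

For particles, define

$$
m_\star\equiv m-\sum_\ell\mathcal J_\ell\cdot\mathcal R_\ell .\tag{4.2}
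$$

Equation (3.8) gives $\delta m+\mathcal N=\delta m_\star+\sum_\ell\mathcal R_\ell\cdot\delta\mathcal J_\ell$, and Eq. (1.2) follows. The moments may depend on time and may differ arbitrarily between neighbouring solutions.

### B. First integral relationship

Since no matter model is imposed, the rescaled metrics $e^{2\sigma}g_{ab}$ of an asymptotically flat solution form an admissible family. For particles, this requires that the regularization introduce no length scale.

Along this family $z$ is fixed. The masses $M$ and $m_\star$ scale as $e^\sigma$, the quantities $J_\alpha$, $\mathbf D$ and $\mathbf S$ as $e^{2\sigma}$, and $\mathcal J_\ell$ as $e^{(\ell+1)\sigma}$. Equation (1.2) therefore implies

$$
M-2\Omega^\alpha J_\alpha=\sum_{\rm i}\Big\langle z\Big(m_\star+2\,\mathbf a\cdot\mathbf D-2\,\boldsymbol\omega\cdot\mathbf S+\sum_{\ell\ge2}(\ell+1)\,\mathcal R_\ell\cdot\mathcal J_\ell\Big)\Big\rangle_{\rm i}.\tag{4.3}
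$$

## V. HELICAL KILLING SYMMETRY

We now specialize to particles on circular orbits. There is then a single angle, which acts by rigid rotation, and $k=\partial_t+\Omega\phi$ is a Killing field. The worldlines are integral curves of $k$ [5], and we choose frames that are Lie-dragged along it. In each body chart $k=\partial_t$, so all frame components are constant and the averages may be dropped. By Eq. (2.9), the single action variable is $J$.

We first express the curvature through derivatives of $k$, and then construct the moments in Eq. (1.4).

### A. Curvature from derivatives of the Killing field

Lie-dragging of the frame gives

$$
k^a=zu^a,\qquad\nabla_0k_I=za_I,\qquad\nabla_Ik_J=z\,\epsilon_{IJK}\omega_K .\tag{5.1}
$$

Set $G_L\equiv\mathcal G_L/z$ and $H_L\equiv\mathcal H_L/z$. Then $G=1$, $G_I=a_I$ and $H_I=\omega_I$. Kostant's formula $\nabla_a\nabla_bk_c=R_{cbad}k^d$ further gives

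$$
G_{IJ}=E_{IJ}\equiv R_{0I0J},\qquad H_{IJ}=B_{IJ}\equiv\tfrac12\epsilon_{IKM}R_{KM0J}.\tag{5.2}
$$

We claim that *in vacuum, the frame components of $\nabla^nR$ are universal polynomials in the $G_L$ and $H_L$ with $1\le\ell\le n+2$.* This is a stationary version of the familiar description of a vacuum field by its tidal moments [21].

The proof is by induction on $n$. Write $\simeq$ for equality up to a universal polynomial in the $G_L$ and $H_L$ with $\ell\le n+1$. The induction hypothesis gives $\nabla^jR\simeq0$ for $j<n$. Equation (5.1) and the derivatives of Kostant's formula then give $\nabla^pk/z\simeq0$ for $p\le n+1$. There are four steps.

1. Commuting two derivatives in $\nabla^nR$ produces products of lower derivatives of $R$. The order of the derivatives is thus immaterial up to $\simeq$.
2. For $n\ge1$, the relation $\mathcal L_k\nabla^{n-1}R=0$ expresses $u^c\nabla_c\nabla^{n-1}R$ through $\nabla k/z$ and $\nabla^{n-1}R$. Every component with a derivative along $u$ is therefore $\simeq0$.
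3. In vacuum, the remaining components are determined by their electric and magnetic parts, $E_{IJ|K_1\dots K_n}$ and $B_{IJ|K_1\dots K_n}$, which are STF in $IJ$. The Bianchi identities for $R$ and its dual express the antisymmetric parts in $J$ and $K_1$ through derivatives along $u$. By steps 1 and 2, both tensors are totally symmetric, and hence totally trace-free, up to $\simeq$.
4. Differentiating Kostant's formula $n$ times shows that their STF parts are $\simeq G_L$ and $\simeq H_L$, respectively, with $\ell=n+2$.

This completes the induction. Appendix C proves the converse: the $G_L$ and $H_L$ can be prescribed freely. The polynomials are therefore unique.

### B. Canonical moments

Let $\chi$ denote the list of components of $G_L$ and $H_L$ with $1\le\ell\le\ell_{\max}$. By Sec. V A we may write $\mathcal R_\ell=\mathcal P_\ell(\chi)$, with $\mathcal P_\ell$ a universal polynomial. Define

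$$
U(\chi)\equiv\sum_\ell\mathcal J_\ell\cdot\mathcal P_\ell(\chi),
$$

and let $U'$ be its gradient at fixed $\mathcal J_\ell$. For any stationary vacuum variation, Eq. (3.8) becomes $\mathcal N=-U'\cdot\delta\chi$.

Let $q$ be the list, nonzero only for $\ell=1$, defined by $q\cdot\chi=\mathbf a\cdot\mathbf D-\boldsymbol\omega\cdot\mathbf S$. Set

$$
\mathcal M\equiv m-\chi\cdot U',\qquad\mathcal Q\equiv q+U'.\tag{5.3}
$$

The components of $\mathcal Q$ along $G_L$ and $H_L$ are STF tensors. We call them $\mathcal M_L/\ell!$ and $-c_\ell\mathcal S_L$, respectively.

Using $z\,\delta\chi=\delta(z\chi)-\chi\,\delta z$, Eqs. (3.5) and (3.6) become

$$
-\int\bar{\mathcal T}^0{}_0=z\mathcal M+(z\chi)\cdot\mathcal Q,\tag{5.4}
$$

$$
-\frac12\int\bar{\mathcal T}^{\mu\nu}\delta\bar g_{\mu\nu}=\mathcal M\,\delta z+\mathcal Q\cdot\delta(z\chi).\tag{5.5}
$$

It follows that $\mathcal W=z\,\delta\mathcal M+(z\chi)\cdot\delta\mathcal Q$. The entries of $(z,z\chi)$ are precisely the $\mathcal G_L$ and $\mathcal H_L$, so Eq. (2.7) gives

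$$
\boxed{\;\delta M-\Omega\,\delta J=\sum_{\rm i}\sum_{\ell\ge0}\Big(\frac1{\ell!}\,\mathcal G_L\,\delta\mathcal M_L-c_\ell\,\mathcal H_L\,\delta\mathcal S_L\Big)_{\rm i}\;}\tag{5.6}
$$

as announced.

By App. C, the variations $\delta z$ and $\delta(z\chi)$ are independent. Equation (5.5) thus characterizes $\mathcal M_L$ and $\mathcal S_L$ uniquely: they are the coefficients through which the particle couples to the derivatives of $k$.

The factor $c_\ell$ gives them the usual normalization. For a slowly moving body with negligible stresses, the linearized fields (C1) yield $\mathcal M_L=\int\rho\,x^{\langle L\rangle}$ and $\mathcal S_L=\int x^{\langle L-1}(\mathbf x\times\rho\mathbf v)^{I_\ell\rangle}$.

Both moments have the dimension of length to the power $\ell+1$. The scaling argument of Sec. IV B now gives

$$
M-2\Omega J=\sum_{\rm i}\sum_{\ell\ge0}(\ell+1)\Big(\frac1{\ell!}\,\mathcal G_L\mathcal M_L-c_\ell\,\mathcal H_L\mathcal S_L\Big)_{\rm i}.\tag{5.7}
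$$

### C. Quadrupolar and octupolar orders

For a quadrupolar particle in vacuum, the coupling has the form

$$
\tfrac16J^{ABCD}R_{ABCD}=\tfrac12Q_{IJ}E_{IJ}-\tfrac23\Sigma_{IJ}B_{IJ},
$$

which defines the mass and current quadrupoles $Q_{IJ}$ and $\Sigma_{IJ}$. Here $U$ is linear, so $\mathcal M=m_\star$ and the other moments are unchanged. The quadrupolar first law reads

$$
\delta M-\Omega\,\delta J=\sum_{\rm i}z\Big(\delta m_\star+\mathbf a\cdot\delta\mathbf D-\boldsymbol\omega\cdot\delta\mathbf S+\tfrac12E_{IJ}\,\delta Q_{IJ}-\tfrac23B_{IJ}\,\delta\Sigma_{IJ}\Big).\tag{5.8}
$$

The quadrupolar term cannot in general be written as $|\nabla\nabla k|\,\delta|Q|$. To see this, take a Newtonian binary with separation $r\mathbf n$ and a companion of mass $m_2$. Let $Q_{IJ}$ be diagonal in a frame adapted to $\mathbf n$. The torque then vanishes, whatever the two independent eigenvalues of $Q_{IJ}$.

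The quadrupolar term in Eq. (5.8) equals $-\frac32m_2r^{-3}\delta Q_{nn}$, which can be nonzero at fixed $|Q|$. Using $m$ in place of $m_\star$ does not help. The term then becomes $-\frac12Q_{IJ}\delta E_{IJ}$, which is nonzero when $r$ varies at fixed $Q_{IJ}$.

At octupolar order the polynomials become nonlinear. One derivative of Kostant's formula, combined with Eq. (5.1), gives

$$
G_{IJK}=E_{\langle IJ|K\rangle}+a_{\langle I}E_{JK\rangle}+\omega_{\langle I}B_{JK\rangle}.
$$

Consider a pure STF mass octupole, $U=\frac16O_{IJK}E_{IJ|K}$. Equation (5.3) yields $\mathcal M_{IJK}=O_{IJK}$ and

$$
\begin{aligned}
\mathcal M_I&=D_I-\tfrac16O_{IJK}E_{JK},&\qquad\mathcal M_{IJ}&=-\tfrac13O_{IJK}a_K,\\
\mathcal S_I&=S_I+\tfrac16O_{IJK}B_{JK},&\mathcal S_{IJ}&=\tfrac14O_{IJK}\omega_K .
\end{aligned}\tag{5.9}
$$

From this order on, even the dipoles conjugate to $\nabla k$ differ from Dixon's.

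## VI. COMPARISON WITH EARLIER FIRST LAWS

We return to generic orbits and apply Eq. (4.1) to the body models used in the Hamiltonian literature. We then discuss the dipolar case and carry out two checks.

### A. Adiabatic bodies

Effective descriptions of compact objects fix the multipoles as functions of the spin and the tidal field [22]. We call a particle *adiabatic* if

$$
\mathbf D=0,\qquad m=\mathcal E(\mathbf S,\mathcal R;c),\qquad\mathcal N=-\frac{\partial\mathcal E}{\partial\mathcal R}\cdot\delta\mathcal R,\tag{6.1}
$$

where $\mathcal E$ is rotationally invariant and the parameters $c$ are constants. These relations correspond to the Lagrangian $z(\boldsymbol\omega\cdot\mathbf S-\mathcal E)$. The parameters may include a bare mass, spin-induced couplings and Love numbers.

The spin amplitude of such a particle is conserved. To prove it, rotate the frame by a small angle $\boldsymbol\vartheta(t)$ of compact support, keeping $g_{ab}$ fixed. Then $\delta\bar g$ is a Lie derivative, so the time integral of Eq. (3.6) vanishes. For this variation,

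$$
\delta(z\boldsymbol\omega)=\frac{d\boldsymbol\vartheta}{dt}+z\,\boldsymbol\omega\times\boldsymbol\vartheta,\qquad
\mathcal N=\boldsymbol\vartheta\cdot(\partial_{\mathbf S}\mathcal E\times\mathbf S),
$$

where the second relation follows from the invariance of $\mathcal E$. Since $\boldsymbol\vartheta$ is arbitrary,

$$
\frac{d\mathbf S}{dt}=z\,(\partial_{\mathbf S}\mathcal E-\boldsymbol\omega)\times\mathbf S .
$$

Assume that $|\mathbf S|$ is constant on the torus, which is now automatic for rationally independent frequencies. Assume also that the frame can be chosen with $\mathbf S=S\,e_3$. Substituting Eq. (6.1) into Eq. (4.1), the curvature variations cancel and we obtain

$$
\delta M-\Omega^\alpha\delta J_\alpha=\sum_{\rm i}\Big(\Big\langle z\,\frac{\partial\mathcal E}{\partial c}\Big\rangle\delta c+\Big\langle z\Big(\frac{\partial\mathcal E}{\partial S}-\omega_3\Big)\Big\rangle\delta S\Big)_{\rm i}.\tag{6.2}
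$$

This has the structure expected from action-angle theory. It holds for eccentric, precessing orbits to all orders in spin, and gives every coefficient as the average of a local quantity.

If $\mathcal E$ is a bare mass $m_0$ plus couplings that are held fixed, the coefficient of $\delta m_0$ is $\langle z\rangle$, in agreement with Refs. [7, 10]. For a black hole the couplings depend on $m_0$, since $\mathcal E=m_0-E_{IJ}S^IS^J/(2m_0)+\cdots$. At spin-induced quadrupolar order, and for any orientation of the spins, we then find

$$
\frac{\partial M}{\partial m_0}\Big|_{J_\alpha,S}=\Big\langle z\Big(1+\frac{E_{IJ}S^IS^J}{2m_0^2}\Big)\Big\rangle .
$$

### B. Dipolar order

A dipolar particle obeying the Frenkel–Mathisson–Pirani condition $\mathbf D=0$ has constant $m$ [4], so it is adiabatic with $\mathcal E=m$. For circular orbits, with $\omega\equiv\omega_3$, Eq. (6.2) reduces to

$$
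\delta M-\Omega\,\delta J=\sum_{\rm i}z_{\rm i}\,(\delta m_{\rm i}-\omega_{\rm i}\,\delta S_{\rm i}),\tag{6.3}
$$

with no remainder. Because $|\nabla k|^2=z^2(\boldsymbol\omega^2-\mathbf a^2)$, this agrees with Eq. (1.1) at linear order in the spins.

Reference [4] writes the exact spin term as $-\frac12\nabla_ak^b\,\delta S^a{}_b$, with $\delta$ acting on coordinate components. On reducing it to scalars, it finds a remainder of order $S^2$. That remainder depends on the gauge.

Indeed, consider the diffeomorphism generated by $(\mathbf w\cdot\mathbf x)\,k^a$, with $\mathbf w$ constant and a cutoff away from the particle. It preserves $k^a$, the worldline, $M$, $J$, $m$ and $S$. Yet it gives $\delta S^a{}_b=-k^aw_cS^c{}_b$, and hence

$$
\nabla_ak^b\,\delta S^a{}_b=-z^2\,\mathbf w\cdot(\mathbf a\times\mathbf S),
$$

which is of order $S^2$ and is generally nonzero. The exact law must use frame components, as in Eq. (6.3). The linear-in-spin results of Ref. [4] are unaffected.

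### C. Two checks

The first check is nonperturbative in the spin. In flat spacetime, a dipolar particle with $\mathbf D=0$ can move on a circle [23], and $M$ and $J$ reduce to its Killing charges. Let $\Gamma$ be its Lorentz factor and $S$ its spin along the axis, so that $z=1/\Gamma$ and $\omega=\Gamma^2\Omega$.

In the rest frame, the spatial momentum is $\mathbf a\times\mathbf S$. Requiring the spatial momentum to vanish in the inertial frame gives

$$
\Gamma^2\Omega S=-m,\qquad M=m/\Gamma,\qquad J=\Gamma S .
$$

Therefore

$$
\delta M-\Omega\,\delta J=\frac{\delta m}{\Gamma}-\Gamma\Omega\,\delta S-\Big(\frac m{\Gamma^2}+\Omega S\Big)\delta\Gamma=z\,(\delta m-\omega\,\delta S),
$$

which is exactly Eq. (6.3).

The second check involves every mass multipole. Take a Newtonian circular binary in which body 1 has moments $\mathcal M_L$ with $\ell\ge2$, axisymmetric about the line of centres. Let $T$ be the orbital kinetic energy and $V_0=-m_1m_2/r$. The multipolar energies are $V_\ell=\mathcal G_L\mathcal M_L/\ell!\propto r^{-\ell-1}$. With all sums taken over $\ell\ge2$,

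$$
M=m_1+m_2+T+V_0+\sum V_\ell,\qquad\Omega J=2T,
$$

$$
z_1m_1+z_2m_2=m_1+m_2-T+2V_0+\sum V_\ell .
$$

Equation (5.7) becomes $-2T=V_0+\sum(\ell+1)V_\ell$, which is the virial theorem.

## APPENDIX A: SUMMARY OF CONVENTIONS AND NOTATIONS

We set $G=c=1$, use the signature $(-,+,+,+)$, and follow the curvature conventions of Ref. [4]. Indices $a,b,\dots$ are abstract. The indices $\mu,\nu$ and $i,j$ refer to spacetime and spatial coordinates, while $\alpha$ labels the angles. Frame indices are $A,B,\dots\in\{0,1,2,3\}$ and $I,J,\dots\in\{1,2,3\}$, and $L=I_1\dots I_\ell$.

Covariant derivatives are taken before projecting on the frame. Integrals without an explicit measure are taken over a slice, with the coordinate volume element. The spin tensor has components $S^{IJ}=\epsilon_{IJK}S_K$ and $S^{I0}=D^I$.

## APPENDIX B: GAUGE INVARIANCE OF THE ACTION VARIABLES

Let $\xi^\mu(\theta,X)$ have compact spatial support and generate a gauge transformation that respects assumption (c). On each body, $\xi^0$ is then a function $f_{\rm i}(\theta)$, which resets the clock of that body. We show that

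$$
\delta_\xi J_\alpha=\sum_{\rm i}\big\langle f_{\rm i}\,\mathcal W_{\rm i}(\partial_\alpha)\big\rangle,\tag{B1}
$$

where $\mathcal W(\partial_\alpha)$ is $\mathcal W$ with $\delta$ replaced by $\partial_\alpha$.

Apply Eq. (2.3) with the time-flow vector $\partial_t+\varepsilon\xi$, holding $\xi$ fixed under the variation. The coefficient of $\varepsilon$ is

$$
\int\big(\delta_\xi h_{ij}\,\delta\pi^{ij}-\delta_\xi\pi^{ij}\,\delta h_{ij}\big)=\int\big(\xi^\mu\,\delta\mathcal T^0{}_\mu-\tfrac12\xi^0\,\mathcal T^{\mu\nu}\delta g_{\mu\nu}\big).
$$

Setting $\delta=\partial_\alpha$ and averaging gives

$$
\delta_\xi\Big\langle\int\pi^{ij}\partial_\alpha h_{ij}\Big\rangle=-\Big\langle\int\big(\xi^\mu\partial_\alpha\mathcal T^0{}_\mu-\tfrac12\xi^0\,\mathcal T^{\mu\nu}\partial_\alpha g_{\mu\nu}\big)\Big\rangle.\tag{B2}
$$

Suppose first that all $f_{\rm i}=0$. Then $\delta_\xi\eta_\alpha=\mathcal L_\xi\eta_\alpha-\partial_\alpha\xi$, so $\delta_\xi P_\alpha=\langle\int\xi^i\partial_\alpha\mathcal T^0{}_i\rangle$. This cancels Eq. (B2), and $J_\alpha$ is invariant.

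By linearity, it remains to treat $\xi=f\,\partial_t|_x$ near one body, with $f$ supported in a small region of the torus. The invariance just proved allows us to make $\Psi$ independent of $\theta$ in that region. Then $P_\alpha$ does not change, and Eq. (B2) reduces to Eq. (B1).

For adiabatic bodies with the frame of Sec. VI A, $\mathcal W(\partial_\alpha)=0$, so the $J_\alpha$ are gauge invariant. If the frame is rotated about $e_3$ with winding numbers $n_\alpha$, they shift by $n_\alpha S$. For bodies with independent internal motion, the clock and the frame are part of the definition of $J_\alpha$. Equation (4.1) holds for every such choice.

## APPENDIX C: FREE DATA FOR STATIONARY VACUUM METRICS

We show that any values of $G_L$ and $H_L$ are realized by a stationary vacuum metric, in the sense of formal power series. This suffices because a particle of finite order probes only finitely many derivatives of the metric. The value of $z$ is adjusted by rescaling $k$.

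Seek a time-independent metric $\eta+h_1+h_2+\cdots$, with $h_n$ homogeneous of degree $n$ in $x$. Choose $h_1$ to give the required $\mathbf a$ and $\boldsymbol\omega$.

Suppose that the Einstein tensor of $\eta+\cdots+h_{n-1}$ is $O(x^{n-2})$, with term $s_{ab}$ of degree $n-2$. The contracted Bianchi identity gives $\partial_Is_{Ib}=0$. To cancel $s_{ab}$, it is enough that the trace reverse $\gamma_{ab}$ of $h_n$ satisfy

$$
\Delta\gamma_{ab}=2s_{ab},\qquad\partial_I\gamma_{Ib}=0 .
$$

The first equation has a polynomial solution, whose divergence is harmonic. The operator $\partial_3$ maps harmonic polynomials onto harmonic polynomials. The divergence can therefore be removed by adding harmonic terms to $\gamma_{30}$, $\gamma_{31}$ and $\gamma_{32}$, and then to $\gamma_{33}$.

We may still add the homogeneous solution

$$
h_{00}=-2\Phi,\qquad h_{IJ}=-2\Phi\,\delta_{IJ},\qquad h_{0I}=\frac2{n+1}(\boldsymbol\nabla\psi\times\mathbf x)_I,\tag{C1}
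$$

where $\Phi$ and $\psi$ are harmonic polynomials of degree $n$. At $\ell=n$, it shifts $G_L$ by $\partial_L\Phi$ and $H_L$ by $\partial_L\psi$, and it leaves the lower orders unchanged. All values can thus be reached, and the construction depends polynomially on them.

## APPENDIX D: THE DIPOLAR SKELETON

The skeleton of Ref. [4] acts on a symmetric test tensor $h_{ab}$ as

$$
\int T^{ab}h_{ab}\,dV=\int\big(p^au^bh_{ab}-S^{bc}u^a\nabla_ch_{ab}\big)\,d\tau .
$$

Take for $h$ the change in the metric (3.2) produced by compactly supported changes of $z$, $\mathbf a$ and $\boldsymbol\omega$. Up to terms of order $x^2$,

$$
h_{00}=-2z\,\delta z-2\,\delta(z^2\mathbf a)\cdot\mathbf x,\qquad h_{0I}=[\delta(z\boldsymbol\omega)\times\mathbf x]_I,\qquad h_{IJ}=0 .
$$

On the worldline, $h_{ab}=-2(\delta z/z)u_au_b$. Hence $z\,p^au^bh_{ab}=-2m\,\delta z$, with $m=-p^au_a$.

Writing $v=\partial_t$, we also have

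$$
\begin{aligned}
S^{bc}\nabla_c(h_{ab}v^a)&=-2\,\mathbf S\cdot\delta(z\boldsymbol\omega)+2\,\mathbf D\cdot\delta(z\mathbf a)+2\,\mathbf D\cdot\mathbf a\,\delta z,\\
S^{bc}h_{ab}\nabla_cv^a&=2\,\mathbf D\cdot\mathbf a\,\delta z .
\end{aligned}
$$

The difference of these two lines is $zS^{bc}u^a\nabla_ch_{ab}$. Therefore

$$
\frac12\int T^{ab}h_{ab}\,dV=\int\big[-m\,\delta z-\mathbf D\cdot\delta(z\mathbf a)+\mathbf S\cdot\delta(z\boldsymbol\omega)\big]\,dt .
$$

Since the three variations are arbitrary, comparison with Eq. (3.6) identifies the variables of Ref. [4] with those of Eq. (3.3).
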